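\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\NS}{NS}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\title[Incidence theorems and asphericity]
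{Incidence theorems and the asphericity of generic strata of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $K(\pi,1)$ problem for the space $X(k,n)$ of projective
equivalence classes of $n$ ordered points in linear general position in
$\CC\PP^{k-1}$. We show that $X(k,n)$ is not aspherical if
$(k-2)(n-k-2)\geq 4$, that is, if the diagram $T_{2,k,n-k}$ is of infinite
type. The two minimal cases $X(4,8)$ and $X(3,9)$ are governed by the
incidence theorems of M\"obius and Pappus. In the opposite direction,
$X(3,6)$ is aspherical, and so is the realization space of every complex
matroid on at most six elements.

Up to duality, this leaves two spaces undecided: $X(3,7)$ and $X(3,8)$,
of types $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

A connected space is called aspherical, or a $K(\pi,1)$-space, if its
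universal cover is contractible. A basic example is the moduli space
$M_{0,n}$ of $n$ distinct ordered points on the projective line. Following
Fadell and Neuwirth \cite{FN62}, one forgets the points one at a time and
obtains a tower of fiber bundles whose fibers are punctured spheres.

The analogue of $M_{0,n}$ in higher dimension is the space $X(k,n)$ of $n$
ordered points in $\PP^{k-1}$, any $k$ of which are independent, modulo
$\PGL_k(\CC)$. Up to a torus factor, it is the locus in the Grassmannian
$\Gr(k,n)$ where no Pl\"ucker coordinate vanishes. These spaces occur in the
work of Hain and MacPherson on higher logarithms \cite{HM90}, and their
fundamental groups generalize the pure braid groups, see Moulton \cite{Mou98}.
Which of them are aspherical?

For $k\geq 3$ the argument of Fadell and Neuwirth breaks down in two ways.
First, the fibers of $X(k,n+1)\to X(k,n)$ are complements of discriminantal
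arrangements, and these are rarely aspherical, see Falk \cite{Fal94} and
Saito and Yamagata \cite{SY26}. Second, the topology of these fibers jumps,
for instance when three lines through pairs of points become concurrent.
So the higher homotopy groups of a general fiber may well die in the total
space, and the results on the fibers do not answer the question.

Our first theorem gives a negative answer outside a short list of cases.
Throughout, $2\leq k\leq n-2$.

\begin{theorem}
\label{thm:Negative}
Assume that $(k-2)(n-k-2)\geq 4$. Then $\pi_1(X(k,n))$ contains a free
abelian subgroup of rank $\dim_\CC X(k,n)+1$. In particular, $X(k,n)$ is not
aspherical.
\end{theorem}

The hypothesis is equivalent to $\frac12+\frac1k+\frac1{n-k}\leq 1$. It says
that the Weyl group of the diagram $T_{2,k,n-k}$, which acts birationally on
$X(k,n)$ by Cremona transformations \cite{DO88}, is infinite. The diagram is
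of type $D_n$ for $k\in\{2,n-2\}$, and then $X(k,n)\cong M_{0,n}$. The first
exceptional type is $E_6$.

\begin{theorem}
\label{thm:Positive}
The space $X(3,6)$ is aspherical.
\end{theorem}

As a consequence, all matroid strata of $\Gr(k,n)$ are aspherical for$n\leq 6$ (Corollary~\ref{coro:SixElements}), whereas the generic stratum of
$\Gr(4,8)$ is not.

These theorems fall short of a complete classification. We do not decide
the types $E_7$ and $E_8$, that is, the spaces $X(3,7)\cong X(4,7)$ and
$X(3,8)\cong X(5,8)$. All other cases are settled.

The use of large abelian subgroups goes back to the simple triangle test of
Falk and Randell \cite{FR87}, which rests on Hattori's description of generic
arrangements \cite{Hat75}. M\"ucksch \cite{Muc26} recently transported such
subgroups from a restriction of an arrangement to the arrangement itself.
Our subgroups likewise come from a boundary stratum. An incidence theorem
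provides a stratum on which more Pl\"ucker coordinates vanish than its
codimension predicts, and the loops around all of them commute. In the case
of $X(4,8)$ the extra rank comes from two tetrahedra which shrink to points
along the same divisor of $M_{0,6}$.

The proof of Theorem~\ref{thm:Positive} combines the period map for double
planes branched along six lines, due to Matsumoto, Sasaki and Yoshida
\cite{MSY92}, with Allcock's theorem on orthogonal arrangements \cite{All00}.
Allcock used the same strategy for cubic surfaces and Enriques surfaces.
We need the exact image of the period map and the fact that there is no
ramification, so we derive this form of the uniformization from the Torelli
theorem.

\bigskip

Section~\ref{sec:Preliminaries} fixes notation and states the results that
we quote. Section~\ref{sec:Simplices} describes how a degenerate
configuration gives rise to an abelian subgroup. In
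Section~\ref{sec:Incidence} we apply this to the configurations of M\"obius
and Pappus and prove Theorem~\ref{thm:Negative}.
Section~\ref{sec:Periods} contains the proof of Theorem~\ref{thm:Positive}.
In Section~\ref{sec:Applications} we draw consequences for fundamental groups
and for small matroids.

\section{Preliminaries}
\label{sec:Preliminaries}

\subsection{Generic strata}
\label{ssec:Strata}

Let $\Mat(k,n)$ be the space of complex $k\times n$ matrices. For a
$k$-subset $I\subseteq\{1,\ldots,n\}$ we write $[I]$ for the corresponding
maximal minor. Let $\Mat^\circ(k,n)$ be the open set where all $[I]$ are
non-zero. The group $\GL_k(\CC)\times(\CC^*)^n$ acts on it by row operations
and by scaling the columns, and $X(k,n)$ is the quotient.

Every orbit contains exactly one \emph{normalized} matrix: its first $k$
columns form the identity matrix, the next column is $(1,\ldots,1)^t$, and
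each remaining column has first entry $1$. Hence $X(k,n)$ is the complement
of a hypersurface in an affine space of dimension $(k-1)(n-k-1)$, and
\begin{equation}
\label{eq:Product}
\Mat^\circ(k,n)\cong X(k,n)\times\bigl(\GL_k(\CC)\times(\CC^*)^n\bigr)/\CC^*.
\end{equation}
Passing to the orthogonal complement of the row space gives the \emph{Gale
duality} $X(k,n)\cong X(n-k,n)$, see \cite{DO88}.

For a loop $\gamma$ in $\Mat^\circ(k,n)$, let $w_I(\gamma)$ be the winding
number of $[I]\circ\gamma$ around zero.

\begin{lemma}
\label{lem:Winding}
If the image of $\gamma$ in $X(k,n)$ is null-homotopic, then there is an
$m\in\QQ^n$ such that $w_I(\gamma)=\sum_{i\in I}m_i$ for all $I$.
\end{lemma}
\begin{proof}
By \eqref{eq:Product}, $\gamma$ is homotopic to a loop in a single orbit.
As $\CC^*$ is connected, this loop lifts to $\GL_k(\CC)\times(\CC^*)^n$. Let
$d$ be the winding number of the determinant and $d_i$ that of the $i$-th
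scalar. Then $m_i=d_i+d/k$ has the required property.
\end{proof}

Next, we add a point by a lexicographic extension in the sense of oriented
matroid theory, cf.\ \cite[Sec.~7.2]{BLSWZ99}.

\begin{lemma}
\label{lem:Extension}
The group $\pi_1(X(k,n))\times\ZZ^{k-1}$ embeds in $\pi_1(X(k,n+1))$.
\end{lemma}
\begin{proof}
To a normalized matrix $x$ append the column
$(1,\varepsilon z_1,\ldots,\varepsilon^{k-1}z_{k-1})^t$, where $|z_j|=1$; put
$z_0=1$. For a $(k-1)$-subset $J$ of $\{1,\ldots,n\}$ we have
\[
[J\cup\{n+1\}]=\sum_{j\in\{1,\ldots,k\}\setminus J}
\pm[J\cup\{j\}]\,\varepsilon^{j-1}z_{j-1}.
\]
The sum is non-empty and its coefficients vanish nowhere on $X(k,n)$. So
there is a continuous function $\varepsilon=\varepsilon(x)>0$ such that, for
each $J$, the first term is larger in absolute value than the sum of the
others. This defines a map $X(k,n)\times(S^1)^{k-1}\to X(k,n+1)$. Splitting
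off the last column gives a map $X(k,n+1)\to X(k,n)\times(\CC^*)^{k-1}$, and
the composite is a homotopy equivalence.
\end{proof}

\subsection{Two criteria}
\label{ssec:Criteria}

A smooth affine variety of dimension $d$ has the homotopy type of a
CW-complex of dimension at most $d$ \cite{AF59}. Since $\ZZ^{d+1}$ has
cohomological dimension $d+1$, we get the following well-known obstruction.

\begin{lemma}
\label{lem:Rank}
A smooth affine variety of dimension $d$ whose fundamental group contains
$\ZZ^{d+1}$ is not aspherical.
\end{lemma}

In the positive direction we use a theorem of Allcock.

\begin{theorem}[{\cite{All00}, see also \cite{All13}}]
\label{thm:Allcock}
Let $D$ be a Hermitian symmetric space of non-compact type. Let
$\mathcal{H}$ be a locally finite family of closed, connected, totally
geodesic complex hypersurfaces of $D$, any two of which are orthogonal
wherever they meet. Then $D\setminus\bigcup_{H\in\mathcal{H}}H$ is
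aspherical.
\end{theorem}

\subsection{K3 surfaces}
\label{ssec:K3}

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. A
\emph{root} is a vector of square $-2$. A \emph{marking} of a K3 surface $S$
is an isometry $\varphi\colon H^2(S,\ZZ)\to\Lambda$, and its \emph{period} is
the point $\varphi(H^{2,0}(S))$ of $\PP(\Lambda_\CC)$. We need the following
standard facts, see \cite{Huy16}.

\begin{enumerate}[(K1)]
\item Every $[\omega]\in\PP(\Lambda_\CC)$ with $\omega^2=0$ and
$\omega\cdot\bar\omega>0$ is the period of a marked K3 surface.
\item A Hodge isometry between projective K3 surfaces which maps an ample
class to an ample class is induced by an isomorphism.
\item For each root $r\in\NS(S)$, one of $\pm r$ is effective. The
hyperplanes $r^\perp$ are locally finite in the positive cone. A class in
$\NS(S)$ of positive square which lies on none of them can be moved to an
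ample class by $\pm1$ and reflections in roots.
\item (\cite{May72,SD74}) Let $h$ be nef with $h^2=2$, and assume that there
is no $e\in\NS(S)$ with $e^2=0$ and $e\cdot h=1$. Then $|h|$ exhibits $S$ as
the minimal resolution of a double plane branched along a reduced sextic with
simple singularities. The exceptional curves are the $(-2)$-curves orthogonal
to $h$, and their dual graph gives the types of the singularities.
\item (\cite{Nik75}) If the sum of $m$ disjoint $(-2)$-curves is divisible by
$2$ in $H^2(S,\ZZ)$, then $m\in\{0,8,16\}$.
\end{enumerate}

\section{Small simplices and abelian subgroups}
\label{sec:Simplices}

Let $k\geq 3$. By Hattori's theorem \cite{Hat75}, the winding numbers of the
coordinates identify the fundamental group of
\[
\{u\in(\CC^*)^k\mid u_1+\cdots+u_k=1\}
\]
with $\ZZ^k$. We fix a compact deformation retract $Y_k$ of this space. The
next lemma places a copy of $Y_k$ near $k$ hyperplanes of $\PP^{k-1}$ which
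almost pass through a common point.

\begin{lemma}
\label{lem:Simplex}
Let $\alpha_1,\ldots,\alpha_k$ be linear forms on $\CC^k$ which depend
continuously on a parameter $\theta\in\Theta$, and let
$\Theta_0\subseteq\Theta$. Assume that for $\theta\in\Theta_0$ any $k-1$ of
the forms are independent, and that all of them vanish at a vector
$P(\theta)$ with first coordinate $1$.

Then there are a neighborhood $U$ of $\Theta_0$ and continuous maps
$\delta\colon U\to\CC$, $\mu_i\colon U\to\CC^*$ and
$q\colon U\times Y_k\to\CC^k$ with the following properties.
\begin{enumerate}[(i)]
\item We have $q(\theta,u)=P(\theta)$ for $\theta\in\Theta_0$.
\item We have $\alpha_i(q(\theta,u))=\delta(\theta)u_i/\mu_i(\theta)$ for all $i$.
\item We have $\delta(\theta)\neq0$ if and only if $\alpha_1,\ldots,\alpha_k$
are independent at $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be the first coordinate. The forms
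$\beta,\alpha_2,\ldots,\alpha_k$ are a basis along $\Theta_0$, hence on a
neighborhood of it. There we can write uniquely
\[
\mu_1\alpha_1+\cdots+\mu_k\alpha_k=\delta\beta\qquad\text{with }\mu_1=1,
\]
and (iii) holds. Along $\Theta_0$ we have $\delta=0$, and all $\mu_i$ are
non-zero since any $k-1$ of the forms are independent. Shrink the
neighborhood so that the $\mu_i$ vanish nowhere. Define $q$ by $\beta(q)=1$
and $\alpha_i(q)=\delta u_i/\mu_i$ for $i\geq2$. Then
$\alpha_1(q)=\delta(1-u_2-\cdots-u_k)=\delta u_1$. This gives (ii), and (i)
follows.
\end{proof}

Let $Z=S^1\times S^1$.

\begin{definition}
\label{def:Family}
Let $\Sc$ be a set of $k$-subsets of $\{1,\ldots,n\}$, called
\emph{special}. A continuous map $g\colon Z\to\Mat(k,n)$ is an
\emph{admissible family of type $\Sc$} if the following conditions hold.
\begin{enumerate}[(a)]
\item The special minors vanish identically along $g$, and the other minors
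vanish nowhere along $g$.
\item The indicator vectors of the non-special subsets span $\QQ^n$.
\item There are two Laurent monomials $\phi_1,\phi_2$ in the non-special
minors, of degree zero in each column, whose winding numbers along $g$ define
an injective homomorphism $\pi_1(Z)\to\ZZ^2$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:Abelian}
Let $g$ be an admissible family of type $\Sc$, and let $W$ be a
path-connected space with $\pi_1(W)\cong\ZZ^{|\Sc|}$. Assume that the map
$(z,w)\mapsto g(z)$ can be uniformly approximated by maps
$f\colon Z\times W\to\Mat^\circ(k,n)$ such that the winding numbers of the
special minors are jointly injective on $\pi_1(\{z\}\times W)$. Then
$\pi_1(X(k,n))$ contains $\ZZ^{|\Sc|+2}$.
\end{proposition}
\begin{proof}
As $Z$ is compact, we can choose $f$ so close to $g$ that no non-special
minor vanishes along the straight homotopy between them. Then the winding
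number of a non-special minor on a class
$(\gamma,\eta)\in\pi_1(Z)\times\pi_1(W)$ depends only on $\gamma$, and it can
be computed along $g$.

Suppose that $(\gamma,\eta)$ becomes trivial in $\pi_1(X(k,n))$. The
monomials $\phi_1,\phi_2$ descend to maps $X(k,n)\to\CC^*$, so $\gamma=0$ by
(c). Hence all non-special minors have winding number zero. By (b), the
vector $m$ of Lemma~\ref{lem:Winding} vanishes. Therefore the special minors
have winding number zero as well, and $\eta=0$.
\end{proof}

\section{The configurations of M\"obius and Pappus}
\label{sec:Incidence}

\subsection{Eight points in space}
\label{ssec:Moebius}

Let $\nu(t)=(1,t,t^2,t^3)^t$. If
$(t-u)(t-v)(t-w)=t^3-e_1t^2+e_2t-e_3$, then
\begin{equation}
\label{eq:Cubic}
\det(\nu(u),\nu(v),\nu(w),q)=V(u,v,w)\,(q_3-e_1q_2+e_2q_1-e_3q_0),
\end{equation}
where $V$ is the Vandermonde determinant. Indeed, both sides are linear in
$q$ and they agree for $q=\nu(t)$.

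\begin{proposition}
\label{prop:Moebius}
The group $\pi_1(X(4,8))$ contains $\ZZ^{10}$.
\end{proposition}
\begin{proof}
Set $a=1$ and identify $Z$ with $\{(b,c)\mid |b|=2,\ |c|=4\}$. Let
\[
(t_1,\ldots,t_6)=(a,-a,b,-b,c,-c),\qquad P_\pm=(1,0,0,\pm abc)^t,
\]
and let $g$ be the matrix with columns
$\nu(t_1),\ldots,\nu(t_6),P_+,P_-$.

We first determine which minors vanish. Those of the first six columns do
not, since the $t_i$ are distinct. By \eqref{eq:Cubic}, the minor of
$\nu(t_i),\nu(t_j),\nu(t_l),P_\pm$ is a non-zero multiple of
$\pm abc-t_it_jt_l$. If two of $t_i,t_j,t_l$ are opposite, then
$|t_it_jt_l|\neq|abc|$. Otherwise $t_it_jt_l=\pm abc$. Finally,
$[ij78]=\pm2abc\,t_it_j(t_i-t_j)\neq0$. So condition (a) of
Definition~\ref{def:Family} holds with
\[
\Sc=\{1357,\,2457,\,1467,\,2367,\ \ 2358,\,1458,\,2468,\,1368\}.
\]
These are the eight planes of the M\"obius configuration.

Condition (b) holds since all $4$-subsets of $\{1,\ldots,6\}$, as well as
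$1237$ and $1238$, are non-special. For (c) we take
\[
\phi_1=\frac{[1256][3456]}{[1356][2456]}=\pm\frac{4ab}{(a-b)^2},\qquad
\phi_2=\frac{[1234][1256]}{[1235][1246]}=\pm\frac{4bc}{(b-c)^2}.
\]
If $b$ and $c$ wind $\beta$ and $\gamma$ times, then $\phi_1$ and $\phi_2$
wind $-\beta$ and $\beta-\gamma$ times. Hence $g$ is admissible.

Now replace $t_6$ by $c'=-c+\tau$ with $\tau$ small, and consider the four
linear forms $q\mapsto\det(\nu(t_i),\nu(t_j),\nu(t_l),q)$ for
$ijl\in\{135,245,146,236\}$. For $\tau=0$ they vanish at $P_+$. Any three of
them are independent, because among any three of these triples each one has
an index which occurs in neither of the other two.

We claim that all four forms are independent for $\tau\neq0$. By
\eqref{eq:Cubic}, they are non-zero multiples of the coefficient vectors of
\[
(t-c)(t\mp a)(t\mp b)\qquad\text{and}\qquad(t-c')(t\mp a)(t\pm b).
\]
Since $a\neq\pm b$, a non-trivial relation would give an identity
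$(t-c)A=(t-c')B$ with non-zero polynomials
$A\in\langle t^2+ab,\,t\rangle$ and $B\in\langle t^2-ab,\,t\rangle$. As
$c\neq c'$, we could write $A=(t-c')(\lambda t+\rho)$ and
$B=(t-c)(\lambda t+\rho)$. Comparing leading and constant coefficients gives
\[
-c'\rho=ab\lambda,\qquad -c\rho=-ab\lambda.
\]
Adding these equations yields $\tau\rho=0$. So $\rho=\lambda=0$, a
contradiction. The same argument, with $-a$ in place of $a$, applies to $P_-$
and the triples $235,145,246,136$.

We apply Lemma~\ref{lem:Simplex} to both quadruples of forms, with parameter
$(b,c,\tau)$ and $\Theta_0=\{\tau=0\}$, and obtain maps $q_+$ and $q_-$. Fix
a small $\tau>0$, let $W=Y_4\times Y_4$, and define
\[
f(b,c,u,u')=\bigl(\nu(t_1),\ldots,\nu(t_5),\nu(c'),
q_+(b,c,\tau,u),q_-(b,c,\tau,u')\bigr).
\]
As $\tau\to0$, this map tends uniformly to $g$. So no non-special minor
vanishes for small $\tau$. For fixed $(b,c)$, the eight special minors are
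non-zero constant multiples of the eight coordinates $u_i,u_i'$. Hence
Proposition~\ref{prop:Abelian} applies.
\end{proof}

\subsection{Nine points in the plane}
\label{ssec:Pappus}

\begin{proposition}
\label{prop:Pappus}
The group $\pi_1(X(3,9))$ contains $\ZZ^{11}$.
\end{proposition}
\begin{proof}
Identify $Z$ with $\{(s,t)\mid |s|=\frac12,\ |t|=\frac1{10}\}$. Put
$(a_1,a_2,a_3)=(0,s,1)$ and $(b_1,b_2,b_3)=(0,t,1)$, and let
\[
A_i=(1,0,-a_i)^t,\qquad B_j=(0,1,-b_j)^t.
\]
In coordinates $(x,y,z)$, the line $A_iB_j$ is $a_ix+b_jy+z=0$. For
$\{i,j,l\}=\{1,2,3\}$, let $C_l$ be the intersection of $A_iB_j$ and
$A_jB_i$, normalized by $x=1$. Its second coordinate is
$(a_i-a_j)/(b_i-b_j)\neq0$. Let $g$ be the matrix whose columns are these
nine vectors. Let $\Sc$ consist of $A_1A_2A_3$, $B_1B_2B_3$, $C_1C_2C_3$ and
the six triples $A_iB_jC_l$. By the theorem of Pappus, all nine triples are
collinear.

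We check that there is no further collinear triple. None of the nine lines
contains a fourth point. This is clear for $y=0$ and $x=0$, and consequently
$A_iB_j$ contains no other $A$ or $B$. It does not contain $C_i\in A_lB_j$,
as it meets $A_lB_j$ only in $B_j$. Similarly, it does not contain $C_j$. In
particular, the $C_l$ are distinct. If the line $C_1C_2C_3$ contained $A_i$
or $B_j$, it would be one of the lines $A_iB_j$, which we have just excluded.

Any two of the nine points lie in a special triple unless they have the same
index. So it remains to consider $[A_lB_lC_l]$. For $l=1,2,3$ these minors
are non-zero multiples of
\[
1-st,\qquad s+t-1,\qquad st-s-t,
\]
and none of these vanishes on $Z$. This proves condition (a) of
Definition~\ref{def:Family}.

For (b), suppose that $m\in\QQ^9$ has sum zero on all non-special triples.
The triples $A_1A_2X$ show that $m$ is constant on the $B_j$ and $C_l$. The
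triples $B_1B_2X$ show that it is constant on the $A_i$ and $C_l$. So $m$ is
constant, and hence zero. For (c) we take
\[
\phi_1=\frac{[A_1A_2B_1][A_3B_1B_2]}{[A_1A_3B_1][A_2B_1B_2]}=\pm s,
\]
and we obtain $\phi_2=\pm t$ by exchanging the letters $A$ and $B$.

Next we perturb the first eight points. For small $\theta\in\CC^6$, set
$A_3=(1,\theta_1,-1)^t$ and $B_3=(\theta_2,1,-1)^t$. Let $C_1$ and $C_2$ be
the unique vectors with $x=1$ and
\[
[A_2B_3C_1]=\theta_3,\quad[A_3B_2C_1]=\theta_4,\quad
[A_1B_3C_2]=\theta_5,\quad[A_3B_1C_2]=\theta_6.
\]
Note that $[A_1A_2A_3]=\pm s\theta_1$ and $[B_1B_2B_3]=\pm t\theta_2$. For
$\theta=0$ the lines $A_1B_2$, $A_2B_1$ and $C_1C_2$ are distinct and pass
through $C_3$. So Lemma~\ref{lem:Simplex} applies to their equations, with
parameter $(s,t,\theta)$ and $\Theta_0=\{\theta=0\}$. Let $\delta$, $\mu_i$
and $q$ be the resulting maps.

If $\theta_1=\cdots=\theta_5=0$ and $\theta_6\neq0$, then only $C_2$ has
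moved, and it has moved along $A_1B_3$. The line $C_1C_3$ meets $A_1B_3$ only
in the original point $C_2$. So the three lines are no longer concurrent,
that is, $\delta\neq0$. Fix a small $\eta>0$. By compactness, for all
sufficiently small $\eta'>0$ the function $\delta$ has no zero on
$Z\times T$, where
\[
T=\{\theta\mid|\theta_1|=\cdots=|\theta_5|=\eta',\ |\theta_6|=\eta\}.
\]

Let $W=T\times Y_3$, and let $f$ be the matrix of the eight perturbed points
together with $q(s,t,\theta,u)$. It is as close to $g$ as we like. For fixed
$(s,t)$, six of the special minors are non-zero constant multiples of the
$\theta_j$. The other three are $\delta u_i/\mu_i$, where $\delta/\mu_i$ is
non-zero and depends only on $\theta$. So their winding numbers are jointly
injective on $\pi_1(W)\cong\ZZ^9$, and Proposition~\ref{prop:Abelian}
applies.
\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:Negative}]
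Write $m=n-k$, so that $\dim X(k,n)=(k-1)(m-1)$. For $(k,m)=(4,4)$ and
$(3,6)$ the dimensions are $9$ and $10$, so the first assertion follows from
Propositions~\ref{prop:Moebius} and~\ref{prop:Pappus}. By Gale duality, it is
symmetric in $k$ and $m$. By Lemma~\ref{lem:Extension}, it passes from
$(k,m)$ to $(k,m+1)$, since the dimension increases by $k-1$. Every pair with
$k,m\geq2$ and $(k-2)(m-2)\geq4$ is reached in this way. The second assertion
follows from Lemma~\ref{lem:Rank}.
\end{proof}

\section{Six lines and their periods}
\label{sec:Periods}

In this section $X=X(3,6)$, and we regard the columns of a normalized matrix
$x\in X$ as the equations $l_1,\ldots,l_6$ of six lines in general position.
The double plane $w^2=l_1\cdots l_6$ has fifteen nodes. Its minimal
resolution $S_x$ is a K3 surface, and these surfaces form a smooth proper
family over $X$.

Let $h$ be the pullback of the class of a line, and let $e_{ij}$ be the class
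of the exceptional curve over $l_i=l_j=0$. The reduced strict transform of
the $i$-th line is a $(-2)$-curve of class
\[
\ell_i=\tfrac12\Bigl(h-\sum_{j\neq i}e_{ij}\Bigr).
\]
The class $\kappa_N=Nh-\sum e_{ij}$ is ample for large $N$. We fix a marking
of one fiber and thereby regard these classes as elements of $\Lambda$. Let
$M\subseteq\Lambda$ be the sublattice which they generate, and let
$T=M^\perp$. These lattices have signatures $(1,15)$ and $(2,4)$.

Let $M_0\subseteq M$ be spanned by the mutually orthogonal classes $h$ and
$e_{ij}$. We write the elements of $M_0^*/M_0$ as pairs $(\epsilon,G)$, where
$\epsilon\in\{0,1\}$ and $G$ is a graph on $\{1,\ldots,6\}$. Such a pair
stands for $\frac12(\epsilon h-\sum_{ij\in G}e_{ij})$.

\begin{lemma}
\label{lem:Lattice}
The sublattice $M$ is primitive, and $T^*=\frac12T$. The elements
$(\epsilon,G)$ of $M/M_0$ have the following properties.
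\begin{enumerate}[(i)]
\item If $\epsilon=0$, then $G$ has $0$ or $8$ edges.
\item If $\epsilon=1$ and $G$ has five edges, then $G$ is the star of a
vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\ldots,6\}$, the class of $\sum_{i\in I}\ell_i$ is
$(|I|\bmod2,G_I)$, where $G_I$ consists of all edges between $I$ and its
complement. This gives (i) and (ii), and it shows that $|M/M_0|=32$.

Let $M'$ be the primitive closure of $M$, and let $C\subseteq M'/M_0$ be the
subgroup of index two defined by $\epsilon=0$. By (K5), each non-zero element
of $C$ has exactly eight edges. Each of the fifteen edges occurs in at most
half of the elements of $C$. Hence $8(|C|-1)\leq\frac{15}2|C|$, so that
$|C|\leq16$ and $M'=M$.

The group $M^*/M$ is a subquotient of $M_0^*/M_0\cong(\ZZ/2)^{16}$, and its
order is $2^{16}/32^2=2^6$. As $\Lambda$ is unimodular, we get
$T^*/T\cong M^*/M\cong(\ZZ/2)^6$. Since $T$ has rank six, $T^*=\frac12T$.
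\end{proof}

Let $\Omega=\{[\omega]\in\PP(T_\CC)\mid\omega^2=0,\ \omega\cdot\bar\omega>0\}$.
Its two components are Hermitian symmetric domains of dimension four. Let
$\Omega^\circ$ be the complement in $\Omega$ of the hypersurfaces $r^\perp$,
where $r$ runs through the roots of $T$.

\begin{lemma}
\label{lem:Orthogonal}
Both components of $\Omega^\circ$ are aspherical.
\end{lemma}
\begin{proof}
The hypersurfaces $r^\perp$ form a locally finite family. In each component
of $\Omega$, the hypersurface $r^\perp$ is the fixed set of the reflection in
$r$. So it is connected and totally geodesic.

Let $r\neq\pm r'$ be roots orthogonal to some $[\omega]\in\Omega$. They lie
in the negative definite space $V=T_\RR\cap\omega^\perp$, so
$|r\cdot r'|<2$. By Lemma~\ref{lem:Lattice}, all inner products in $T$ are
even. Hence $r\cdot r'=0$. The tangent space at $[\omega]$ is identified with
$V_\CC$ in such a way that the metric is a multiple of
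$v\mapsto-v\cdot\bar v$, and the normal lines of the two hypersurfaces are
spanned by $r$ and $r'$. So the hypersurfaces meet orthogonally, and
Theorem~\ref{thm:Allcock} applies.
\end{proof}

The next lemma shows that the lines can degenerate only over the
hypersurfaces which we have removed.

\begin{lemma}
\label{lem:NoExtraClasses}
Let $[\omega]\in\Omega^\circ$, and let $v\in\Lambda$ be orthogonal to
$\omega$.
\begin{enumerate}[(i)]
\item If $v\cdot h=1$, then $v^2<0$.
\item If $v\cdot h=0$ and $v^2=-2$, then $v=\pm e_{ij}$ for some $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=v_M+v_T$ with $v_M\in M^*$ and $v_T\in T^*$. Then $v_T$ is
orthogonal to $\omega$, so $v_T^2\leq0$, with equality only for $v_T=0$. Put
$d=v\cdot h$ and $n_{ij}=v\cdot e_{ij}$. Then
\[
v_M=\tfrac12\Bigl(dh-\sum n_{ij}e_{ij}\Bigr),\qquad
v_M^2=\tfrac12\Bigl(d^2-\sum n_{ij}^2\Bigr).
\]
Let $G$ be the graph of all $ij$ with $n_{ij}$ odd. Since $v\cdot\ell_i$ is
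an integer, every vertex of $G$ has degree congruent to $d$ modulo $2$.

If $d=1$, then $G$ has at least three edges, and $v^2\leq v_M^2\leq-1$. This
proves (i).

In the situation of (ii) we have $\sum n_{ij}^2=4+2v_T^2$. Suppose that
$v_T\neq0$. Then $\sum n_{ij}^2\leq3$, and since all degrees of $G$ are even,
there are two cases. If all $n_{ij}$ vanish, then $v$ is a root of $T$. If
$G$ is a triangle, then $v_T^2=-\frac12$, and $2v_T$ is a root of $T$ by
Lemma~\ref{lem:Lattice}. Both cases contradict $[\omega]\in\Omega^\circ$.

So $v_T=0$. Then $v\in M$ and $\sum n_{ij}^2=4$. By
Lemma~\ref{lem:Lattice}(i), the graph $G$ is empty. Hence exactly one
$n_{ij}$ is non-zero, and it equals $\pm2$.
\end{proof}

Let $\widehat X$ be the space of pairs $(x,\varphi)$, where $\varphi$ is a
marking of $S_x$ which sends $h$ and the $e_{ij}$ to the classes of the same
names in $\Lambda$. It is a covering space of $X$, possibly disconnected. The
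involution $\iota\colon w\mapsto-w$ of $S_x$ fixes these classes and acts by
$-1$ on $H^{2,0}$. So $\varphi\mapsto\varphi\circ\iota^*$ is a free involution
of $\widehat X$ which preserves periods. Its quotient $\widetilde X$ is again
a covering space of $X$, and it carries a holomorphic period map
$p\colon\widetilde X\to\Omega$.

\begin{proposition}[{cf.\ \cite{MSY92}}]
\label{prop:Uniformization}
The period map is an isomorphism from $\widetilde X$ onto $\Omega^\circ$.
\end{proposition}
\begin{proof}
A root of $T$ orthogonal to a period would be effective up to sign by (K3),
and it would be orthogonal to the ample class $\kappa_N$. So $p$ takes values
in $\Omega^\circ$. Both spaces are complex manifolds of dimension four, so it
suffices to show that $p$ is a bijection onto $\Omega^\circ$.

Suppose that $(x,\varphi)$ and $(x',\varphi')$ have the same period. Then
$\varphi^{-1}\varphi'$ is a Hodge isometry which preserves $\kappa_N$. By
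(K2), it is induced by an isomorphism $F\colon S_x\to S_{x'}$. Since $F$
preserves $h$, it covers a projective transformation of the plane. Since $F$
preserves the classes $\ell_i$ of irreducible curves of negative square, this
transformation maps the $i$-th line of $x$ to the $i$-th line of $x'$. Hence
$x=x'$, the transformation is the identity, and $F\in\{1,\iota\}$. This
proves injectivity.

Now let $[\omega]\in\Omega^\circ$. By (K1), it is the period of a marked K3
surface $(S,\varphi)$, and we identify $\NS(S)$ with
$\Lambda\cap\omega^\perp\supseteq M$. By Lemma~\ref{lem:NoExtraClasses}(ii),
the only walls through $h$ are the $e_{ij}^\perp$, and
$\kappa_N\cdot e_{ij}=2$. So for large $N$ the class $\kappa_N$ lies in a
chamber whose closure contains $h$. By (K3), we can change the marking,
without changing the period, so that $\kappa_N$ is ample and $h$ is nef.

Then each $e_{ij}$ is effective. Its irreducible components are orthogonal to
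$h$, so they are $(-2)$-curves whose classes are among the $e_{i'j'}$. As
these classes are linearly independent, $e_{ij}$ is irreducible. By
Lemma~\ref{lem:NoExtraClasses} and (K4), the surface $S$ is the minimal
resolution of a double plane branched along a sextic whose singularities are
exactly fifteen nodes. A nodal sextic with $c$ irreducible components has at
most $9+c$ nodes. So the sextic consists of six lines in general position.

It remains to label the lines. Each of them passes through five nodes. Its
reduced strict transform has a class in $\Lambda\cap M_\QQ=M$ of the form
$(1,G)$, where $G$ is the set of these five nodes. By
Lemma~\ref{lem:Lattice}(ii), $G$ is the star of a vertex $i$, and we give the
line the label $i$. Distinct lines get distinct labels, and $e_{ij}$ lies
over the intersection of the lines $i$ and $j$. Hence $(S,\varphi)$ defines a
point of $\widehat X$ with period $[\omega]$.
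\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Positive}]
By Proposition~\ref{prop:Uniformization}, each component of $\Omega^\circ$ is
a covering space of $X(3,6)$. It is aspherical by Lemma~\ref{lem:Orthogonal}.
\end{proof}

\section{Fundamental groups and small matroids}
\label{sec:Applications}

We first compare the cohomological dimension of the fundamental group with
the dimension of the space.

\begin{corollary}
\label{coro:Groups}
The group $\pi_1(X(3,6))$ is torsion free and has cohomological dimension
four. If $(k-2)(n-k-2)\geq4$, then the cohomological dimension of
$\pi_1(X(k,n))$ exceeds $\dim_\CC X(k,n)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:Positive}, the first group has a classifying space of
dimension at most four. It contains $\ZZ^4$ by Lemma~\ref{lem:Extension},
since $\pi_1(X(3,5))=\pi_1(M_{0,5})$ contains $\ZZ^2$. The second statement
follows from Theorem~\ref{thm:Negative}.
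\end{proof}

\begin{remark}
\label{rem:Fiber}
The map $X(3,6)\to X(3,5)$ is still a fiber bundle. Indeed, after blowing up
the five points, the ten lines through pairs of them and the five exceptional
curves form a relative normal crossing divisor. The base is aspherical. So
the long exact homotopy sequence shows that the fiber is aspherical as well.
This fiber is the complement of the arrangement $C(5)$ of
\cite[Problem~3.15]{FR00}.
\end{remark}

For a matroid $\mathsf M$ of rank $k$ on $\{1,\ldots,n\}$, let
$\Gr_{\mathsf M}\subseteq\Gr(k,n)$ be the set of subspaces whose non-zero
Pl\"ucker coordinates are indexed by the bases of $\mathsf M$. For the
uniform matroid it is $X(k,n)\times(\CC^*)^{n-1}$.

\begin{corollary}
\label{coro:SixElements}
If $n\leq6$, then every non-empty stratum $\Gr_{\mathsf M}$ is aspherical.
For $n=8$ there is a stratum which is not aspherical.
\end{corollary}
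\begin{proof}
The second statement is the case $(k,n)=(4,8)$ of
Theorem~\ref{thm:Negative}.

For the first, note that dualizing $\mathsf M$ or deleting a loop does not
change $\Gr_{\mathsf M}$. Deleting one of two parallel elements removes a
factor $\CC^*$. So we may assume that $\mathsf M$ and its dual are simple.
If the rank or the corank is at most two, then $\mathsf M$ is uniform, and
$\Gr_{\mathsf M}$ is a point or the product of a torus and $M_{0,n}$.

There remain six distinct points in the plane, no four of them collinear. The
stratum is the product of $(\CC^*)^5$ and the space $R$ of such
configurations modulo $\PGL_3(\CC)$. We go through the possible sets of
collinear triples.
\begin{enumerate}[(1)]
\item If there is none, then $R=X(3,6)$.
\item If $123$ is the only one, take $4$ and $5$ to be the coordinate
directions of the affine plane. Normalize $1,2,3,6$ to
$(0,0),(1,1),(t,t),(x,y)$. The conditions say that $0,1,t,x,y$ are distinct,
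so $R=M_{0,6}$.
\item If they are $123$ and $145$, then the first five points are rigid. The
sixth avoids the complete quadrangle on $2,3,4,5$, so $R=M_{0,5}$.
\item If they are $123$ and $456$, then $R=M_{0,4}\times M_{0,4}$.
\item If there are three, then they are the sides of a triangle. The other
three points are $(0:1:a)$, $(b:0:1)$ and $(1:c:0)$, and $abc$ identifies $R$
with $\CC\setminus\{0,-1\}$.
\item If there are four, then they form a complete quadrilateral, and $R$ is
a point.
\end{enumerate}
In the first case $R$ is aspherical by Theorem~\ref{thm:Positive}, and in the
others this is classical.
\end{proof}

Theorem~\ref{thm:Negative} covers exactly the diagrams $T_{2,k,n-k}$ of
infinite type, while the types $D_n$ and $E_6$ give aspherical spaces. This
suggests the following question, which our methods do not answer.

\begin{question}
\label{que:E7E8}
Are $X(3,7)$ and $X(3,8)$ aspherical? Equivalently, is $X(k,n)$ aspherical
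precisely when $T_{2,k,n-k}$ is of finite type?
\end{question}

\end{document}
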